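\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cl}{\overline}
\newcommand{\sm}{\setminus}

\title{Paracompact monotonically normal spaces are $D$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{54D20, 54D15}

\begin{document}

\begin{abstract}
We prove in ZFC that every paracompact monotonically normal space is a
$D$-space. This solves a problem posed by Borges and Wehrly in 1991.
The proof extends Gruenhage's method of sticky relations from
$N$-close sets to tournaments.

More generally, every neighborhood assignment on a monotonically normal
space has a discrete kernel whose closure is a topological sum of points
and of stationary subsets of regular uncountable cardinals. Hence all
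monotonically normal spaces are dually discrete. We also obtain a new
proof of the Balogh--Rudin characterization of paracompactness in this
class.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{neighborhood assignment} $N$ on a space $X$ attaches to each point
$x$ an open set $N(x)$ containing it. A \emph{kernel} of $N$ is a set
$D\subset X$ for which $\{N(d):d\in D\}$ covers $X$. The space is a
\emph{$D$-space} \cite{vDP} if every neighborhood assignment has a closed
discrete kernel. Paracompactness does not provably imply this property:
Tsaban \cite{T} has recently constructed, under CH, a regular hereditarily
Lindel\"of space that is not $D$.

Monotonically normal spaces \cite{HLZ} include all stratifiable spaces and
all generalized ordered spaces. Borges and Wehrly \cite{BW} showed that
monotonically normal $D$-spaces are paracompact, and asked whether every
paracompact monotonically normal space is $D$; see also \cite{Pl}.
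Positive answers have been found for several subclasses. Stratifiable
spaces were treated in \cite{BW}, and paracompact generalized ordered
spaces by van Douwen and Lutzer \cite{vDL}. Soukup and Xu \cite{SX}
handled linearly stratifiable and elastic spaces, and Xu \cite{X} extended
this to well-ordered (F) spaces. As far as we know, the question has
remained open even for Lindel\"of monotonically normal spaces.

We show that the answer is yes. Our starting point is Gruenhage's method
of sets that are sticky modulo a nearly good relation \cite{G}, which grew
out of work of Fleissner and Stanley \cite{FS} and was also the tool in
\cite{SX}. Gruenhage builds a closed discrete kernel when the relatives of
each point form countably many sets, each of which is covered by the
neighborhood of any one of its members. In a monotonically normal space,
the relatives of a point only form a \emph{tournament}: of any two, one
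lies in the neighborhood of the other. Covering a tournament can take
uncountably many points, each with relatives of its own. The main
observation is that the uncovered relatives of an entire tournament again
form a single tournament. So Gruenhage's countable closing-off argument
can be run with tournaments in place of points. We do this in Section 2,
and solve the problem in Section 3.

In Section 4 we drop paracompactness and prove that there is still a
discrete kernel, whose closure is a sum of points and stationary sets.
In particular, Peng's theorem \cite{Pe} that generalized ordered spaces
are dually discrete holds for all monotonically normal spaces. In Section
5 we deduce the paracompactness theorem of Balogh and Rudin \cite{BR},
which is not used in any of our proofs.

All spaces are $T_1$, and a \emph{discrete} set is one that is discrete in
its relative topology. We write $N(A)=\bigcup_{a\in A}N(a)$. For a
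sequence $\langle D_\xi:\xi<\theta\rangle$ of sets, $D_{<\xi}$ stands for
$\bigcup_{\eta<\xi}D_\eta$.

\section{Tournaments and sticky sets}

We use the following standard form of monotone normality (see \cite{B}).
For each point $x$ and open $U\ni x$ there is an open set $\mu(x,U)$, with
$x\in\mu(x,U)\subset U$, such that
\begin{equation}\tag{M}
\mu(x,U)\cap\mu(y,V)\neq\emptyset\quad\Longrightarrow\quad
x\in V\ \text{ or }\ y\in U.
\end{equation}
Such spaces are normal, hence regular. In Sections 2--4 we fix a
monotonically normal space $X$, an operator $\mu$, and a neighborhood
assignment $N$. As is customary, we iterate $\mu$, putting
\[
N_0(x)=N(x),\qquad N_{i+1}(x)=\mu(x,N_i(x)).
\]

Let $xRy$ mean that $y\in N_4(x)$, and let
$R^{-1}(A)=\{x:N_4(x)\cap A\neq\emptyset\}$. Then
$\cl A\subset R^{-1}(A)$ for every $A$, so $R$ is nearly good in the sense
of \cite{G}. We call $A$ \emph{sticky} if $R^{-1}(A)\subset N(A)$; this is
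Gruenhage's ``$N$-sticky mod $R$''. Any union of sticky sets is sticky.

Call $T\subset X$ a \emph{tournament} if
\[
x\in N_2(y)\ \text{ or }\ y\in N_2(x)\qquad\text{for all }x,y\in T,
\]
where both alternatives are allowed to hold. Singletons and subsets of
tournaments are tournaments.

\begin{lemma}\label{relatives}
If $T$ is a tournament, then so is $R^{-1}(T)\sm N(T)$.
\end{lemma}

\begin{proof}
Let $x,y\in R^{-1}(T)\sm N(T)$. Choose $s\in T\cap N_4(x)$ and
$t\in T\cap N_4(y)$. By symmetry we may assume $s\in N_2(t)$. Then
\[
s\in\mu(x,N_3(x))\cap\mu(t,N(t)).
\]
Since $x\notin N(t)$, (M) gives $t\in N_3(x)$. Therefore
\[
t\in N_3(x)\cap N_3(y)=\mu(x,N_2(x))\cap\mu(y,N_2(y)),
\]
and (M) gives $x\in N_2(y)$ or $y\in N_2(x)$.
\end{proof}

A sequence $\langle D_\xi:\xi<\theta\rangle$ of subsets of $X$ will be
called \emph{greedy} if $D_\xi\cap N(D_{<\xi})=\emptyset$ for all $\xi$.
Inside a tournament, a greedy sequence is locally finite as soon as its
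terms are not too small.

\begin{lemma}\label{spread}
Let $\langle B_\xi:\xi<\theta\rangle$ be a greedy sequence of subsets of a
tournament. Suppose that every $x\in X$ has an open neighborhood $U$ such
that $B_\xi\not\subset U$ for all $\xi<\theta$. Then the sequence is
locally finite in $X$.
\end{lemma}

\begin{proof}
Fix $x$ and $U$. Let $\lambda$ be least with $x\in N(B_\lambda)$, or
$\lambda=\theta$ if there is no such ordinal. Suppose that
$\xi+1<\lambda$ and $s\in B_\xi\cap\mu(x,U)$. Pick
$t\in B_{\xi+1}\sm U$. By greediness $t\notin N(s)$, so
$s\in N_2(t)\subset\mu(t,N(t))$. This contradicts (M), because
$x\notin N(t)$ and $t\notin U$.

Thus $\mu(x,U)$ meets $B_\xi$ for at most one $\xi<\lambda$. If
$\lambda<\theta$, then the neighborhood $N(B_\lambda)$ of $x$ misses every
$B_\xi$ with $\xi>\lambda$.
\end{proof}

The next result reduces the problem of covering $X$ to that of covering
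one tournament. Its proof follows the scheme of Propositions 2.2(a) and
2.4 of \cite{G}.

\begin{proposition}\label{reduction}
Suppose that to each tournament $T$ we have assigned a set
$C(T)\subset\cl T$ which is a finite union of tournaments and satisfies
$T\subset N(C(T))$. Then there is a locally finite greedy sequence
$\langle D_\xi:\xi<\theta\rangle$ of sets of the form $C(T)$ such that
$N(D_{<\theta})=X$.
\end{proposition}

\begin{proof}
We define the sequence $\omega$ terms at a time, so that $D_{<\lambda}$ is
sticky whenever $\lambda$ is zero or a limit. At limits of limit ordinals
this is automatic.

Suppose that we have reached such a $\lambda$ and that there is a point
$a\notin N(D_{<\lambda})$. Start a queue of tournaments with the single
entry $\{a\}$. At step $n<\omega$, remove the first entry $T$ from the
queue (take $T=\emptyset$ if the queue is empty) and put
\[
D_{\lambda+n}=C\bigl(T\sm N(D_{<\lambda+n})\bigr).
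\]
Write $D_{\lambda+n}$ as a union of tournaments $S_1,\dots,S_k$, and append
the sets $R^{-1}(S_i)\sm N(S_i)$, $i\le k$, to the queue. They are
tournaments by Lemma \ref{relatives}.

The set $N(D_{<\lambda+n})$ is open, so it misses $D_{\lambda+n}$, and the
sequence stays greedy. Every entry of the queue is removed at some step,
and hence is contained in $N(D_{<\lambda+\omega})$. It follows that
$D_{<\lambda+\omega}$ is sticky and that $a\in N(D_{<\lambda+\omega})$.
Since each round covers a new point, we reach a $\theta$ with
$N(D_{<\theta})=X$.

Given $x\in X$, let $\xi$ be least with $x\in N(D_\xi)$, and write
$\xi=\lambda+n$ with $\lambda$ zero or a limit and $n<\omega$. As
$D_{<\lambda}$ is sticky and $x\notin N(D_{<\lambda})$, we have
$N_4(x)\cap D_{<\lambda}=\emptyset$. So the neighborhood
$N_4(x)\cap N(D_\xi)$ of $x$ can meet $D_\eta$ only when
$\lambda\le\eta\le\lambda+n$.
\end{proof}

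\section{The problem of Borges and Wehrly}

In Xu's proof for well-ordered (F) spaces \cite{X}, the well-ordering
supplies one neighborhood that covers all remaining relatives of a point.
No such neighborhood need exist in general. We use a locally finite cover
instead, choosing points from as many of its members as possible so that
Lemma \ref{spread} applies.

\begin{lemma}\label{para}
Let $T$ be a tournament with paracompact closure. Then there are a set
$E\subset T$, closed and discrete in $X$, and a finite set $A\subset\cl T$
such that $T\subset N(E\cup A)$.
\end{lemma}

\begin{proof}
Let $\mathcal V$ be a locally finite open cover of the space $\cl T$ such
that each $V\in\mathcal V$ is contained in $N(p_V)$ for some
$p_V\in\cl T$. Since $\cl T$ is closed, $\mathcal V$ is locally finite in
$X$.

We define a greedy sequence of sets $B_\xi\subset T$. At stage $\xi$ let
$Z_\xi=T\sm N(B_{<\xi})$. If $Z_\xi$ meets only finitely many members of
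$\mathcal V$, stop. Otherwise form $B_\xi$ by choosing a point from each
non-empty set $Z_\xi\cap V$, $V\in\mathcal V$. The sets $Z_\xi$ strictly
decrease, so we stop at some stage $\theta$.

Each $B_\xi$ is closed discrete, because $\mathcal V$ is locally finite.
Each $B_\xi$ also meets infinitely many members of $\mathcal V$, so it is
not contained in any open set that meets only finitely many. By Lemma
\ref{spread} the sequence is locally finite, and so $E=B_{<\theta}$ is
closed discrete. Take $A=\{p_V:V\cap Z_\theta\neq\emptyset\}$.
\end{proof}

\begin{theorem}\label{main}
Every paracompact monotonically normal space is a $D$-space.
\end{theorem}

\begin{proof}
For each tournament $T$ let $C(T)=E\cup A$ be given by Lemma \ref{para}.
This set is closed discrete, and it is the union of a tournament and
finitely many singletons. By Proposition \ref{reduction}, some locally
finite union of such sets is a kernel of $N$. That union is closed
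discrete.
\end{proof}

In particular, Lindel\"of monotonically normal spaces are $D$. So are the
neighborhood chain (F) spaces, which are known to be monotonically normal
and paracompact (see \cite[Section 3]{X}). This answers Question 3.1 of
\cite{X}.

\section{Discrete kernels and stationary sets}

A space is \emph{dually discrete} if every neighborhood assignment has a
discrete kernel, not necessarily closed \cite{vMTW}. Answering a question
of Buzyakova, Tkachuk and Wilson \cite{BTW}, Peng \cite{Pe} proved that
generalized ordered spaces have this property. In this section we prove it
for monotonically normal spaces, and we also control the closure of the
kernel.

By a \emph{stationary set} we mean a stationary subset of a regular
uncountable cardinal, with the topology inherited from that cardinal. Call
$D\subset X$ \emph{tame} if
\begin{itemize}
\item $D$ is discrete and $\cl D\subset N(D)$, and
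\item $\cl D$ is a topological sum of singletons and copies of stationary
sets.
\end{itemize}
Closed discrete sets, including the empty set, are tame. For discrete $D$
we write $D^d=\cl D\sm D$.

\begin{lemma}\label{tame}
\begin{enumerate}
\item[(a)] The union $D$ of a locally finite greedy sequence of tame sets
$D_\xi$ is tame, and $D^d=\bigcup_\xi D_\xi^d$.
\item[(b)] If $D$ is tame and $A$ is a finite set missing $D^d$, then
$D\cup A$ is tame.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\eta<\xi$, the open set $N(D_\eta)$ contains $\cl{D_\eta}$ and misses
$\cl{D_\xi}$. So the sets $\cl{D_\xi}$ are pairwise disjoint and form a
locally finite family. Thus $\cl D$ is their topological sum, which gives
(a). For (b), note that $A\sm D$ is a finite set disjoint from $\cl D$.
\end{proof}

Part (a) of the following lemma is well known.

\begin{lemma}\label{cushion}
Let $S\subset X$, and put $\tau(S)=\cl S\sm N(S)$.
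\begin{enumerate}
\item[(a)] $\cl{N_1(S)}\subset N(S)\cup\cl S\subset N(S\cup\tau(S))$.
\item[(b)] If $S$ is a tournament, then $|\tau(S)|\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x\notin N(S)\cup\cl S$, then by (M) the set $\mu(x,X\sm\cl S)$ misses
$N_1(s)$ for each $s\in S$. This proves the first inclusion in (a), and
the second is clear.

For (b), suppose $x,y\in\tau(S)$ have disjoint open neighborhoods $U,V$.
Pick $s\in S\cap\mu(x,U)$ and $t\in S\cap\mu(y,V)$. We may assume
$s\in N_2(t)\subset\mu(t,N(t))$. As $x\notin N(t)$ and $t\notin U$, this
contradicts (M).
\end{proof}

A \emph{chain} is a sequence $\langle z_\alpha:\alpha<\nu\rangle$ of points
of a tournament such that
\[
z_\alpha\notin\cl{N_1(\{z_\beta:\beta<\alpha\})}\qquad
\text{for all }\alpha<\nu.
\]
In a chain, $z_\beta\in N_2(z_\alpha)$ whenever $\beta\le\alpha$. The range
of a chain is discrete, since
$N_1(z_\alpha)\sm\cl{\{z_\beta:\beta<\alpha\}}$ contains no term but
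$z_\alpha$. Subsequences of chains are chains. The next lemma, which is in
the spirit of the order-like constructions in \cite{BR} and \cite{WZ},
describes the closure of a chain.

\begin{lemma}\label{embed}
Let $\langle z_\alpha:\alpha<\nu\rangle$ be a chain with range $B$. There
is a topological embedding $h:\cl B\to\nu+1$ such that
$h(z_\alpha)=\alpha+1$ and, for each $x\in B^d$:
\begin{enumerate}
\item[(a)] $h(x)$ is a limit ordinal, and
$\langle z_\alpha:\alpha<h(x)\rangle$ converges to $x$;
\item[(b)] if $h(x)<\nu$, then $x\in N_1(z_{h(x)})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $F_\gamma=\cl{\{z_\beta:\beta<\gamma\}}$ for $\gamma\le\nu$, and let
$h(y)$ be the least $\gamma$ with $y\in F_\gamma$. Then
$h(z_\alpha)=\alpha+1$.

Fix $x\in B^d$. Let $\lambda$ be least with $x\in N_1(z_\lambda)$, and put
$W=N_1(z_\lambda)\sm\{z_\lambda\}$. If there is no such ordinal, put
$\lambda=\nu$ and $W=X$. In either case $W$ is an open neighborhood of $x$
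containing no $z_\alpha$ with $\alpha\ge\lambda$, so
$x\in W\cap\cl B\subset F_\lambda$.

For any open $U\ni x$ we have
\begin{equation}\tag{$*$}
\beta\le\alpha<\lambda\ \text{ and }\ z_\beta\in\mu(x,U)
\quad\Longrightarrow\quad z_\alpha\in U.
\end{equation}
This follows from (M), because $z_\beta\in\mu(z_\alpha,N_1(z_\alpha))$ and
$x\notin N_1(z_\alpha)$. Taking $U=X\sm\{z_\alpha\}$ shows that
$x\notin F_{\alpha+1}$ for $\alpha<\lambda$. Hence $\lambda$ is a limit
ordinal and $h(x)=\lambda$. Since $x\in F_\lambda$, $(*)$ also shows that
$\langle z_\alpha:\alpha<\lambda\rangle$ converges to $x$. This proves (a)
and (b). As $X$ is Hausdorff, it follows that $h$ is one-to-one.

The points of $B$ are isolated in $\cl B$, and their images are isolated
in $\nu+1$. So it remains to check continuity of $h$ at $x$ and of
$h^{-1}$ at $\lambda$. For $\gamma<\lambda$, $h$ maps the neighborhood
$(W\cap\cl B)\sm F_\gamma$ of $x$ into $(\gamma,\lambda]$. Conversely, let
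$U\ni x$ be open. By (a) and regularity, there is $\gamma<\lambda$ with
$\cl{\{z_\alpha:\gamma\le\alpha<\lambda\}}\subset U$. Then
$h^{-1}((\gamma,\lambda])=F_\lambda\sm F_\gamma\subset U$.
\end{proof}

\begin{lemma}\label{thin}
Let $\nu$ be a regular infinite cardinal, and let
$\langle z_\alpha:\alpha<\nu\rangle$ be a chain that does not converge in
$X$. Let $P\subset X$ be a finite union of discrete sets. Then there is an
unbounded $C\subset\nu$ such that $D=\{z_\alpha:\alpha\in C\}$ is tame and
$D^d\cap P=\emptyset$.
\end{lemma}

\begin{proof}
Let $B$ and $h$ be as in Lemma \ref{embed}. Since the chain does not
converge, $L=h(B^d)$ is a set of limit ordinals below $\nu$. If
$\nu=\omega$, then $B$ is closed discrete and we take $C=\omega$.

Let $\nu>\omega$. By the pressing-down lemma, discrete subspaces of $\nu$
are non-stationary, and hence so is $h(P\cap\cl B)$. Choose a club
$C\subset\nu$ missing this set. If $L$ is non-stationary, make $C$ miss
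$L$ as well. The accumulation points in $\nu$ of
$h(D)=\{\alpha+1:\alpha\in C\}$ form the club $C'\subset C$ of limit points
of $C$. Therefore $h(D^d)=L\cap C'$. It follows that
$D^d\cap P=\emptyset$ and, by Lemma \ref{embed}(b), that
$D^d\subset N(D)$. If $L$ is non-stationary, then $D$ is closed discrete.
Otherwise $\cl D$ is homeomorphic to the stationary set
$h(D)\cup(L\cap C')$.
\end{proof}

We can now prove a substitute for Lemma \ref{para}. A cover of minimal
cardinality takes over the role of the locally finite cover.

\begin{proposition}\label{general}
For every tournament $T$ there are $E\subset T$ and a finite
$A\subset\cl T$ such that $E\cup A$ is tame and $T\subset N(E\cup A)$.
\end{proposition}

\begin{proof}
Call a pair $(E,P)$ \emph{admissible} if
\begin{itemize}
\item $E$ is a tame subset of $T$;
\item $P\subset\cl T\sm E^d$, and $P$ is a finite union of discrete sets;
\item $\cl{T\sm N(E)}\subset N(P)$.
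\end{itemize}
Admissible pairs exist. Indeed, extend a chain in $T$ for as long as
possible, and let $S$ be its range. Then $\cl T\subset\cl{N_1(S)}$, so
$(\emptyset,S\cup\tau(S))$ is admissible by Lemma \ref{cushion}.

Choose an admissible pair $(E_0,P)$ with $\kappa=|P|$ as small as
possible. If $\kappa$ is finite, then $E=E_0$ and $A=P$ are as required,
by Lemma \ref{tame}(b). We assume that $\kappa$ is infinite and derive a
contradiction.

Write $P=\{p_\alpha:\alpha<\kappa\}$ and $K=\cl{T\sm N(E_0)}$. For
$x\in K$ choose $\rho(x)<\kappa$ with $x\in N(p_{\rho(x)})$, and put
$U(x)=\mu(x,N(p_{\rho(x)}))$. For $x\notin K$ put $U(x)=X\sm K$.

\smallskip
\emph{Claim. If $E\supset E_0$ and $(E,P)$ is admissible, then there is a
tame $B\subset T\sm N(E)$ such that $B^d\cap P=\emptyset$ and
$B\not\subset U(x)$ for all $x\in X$.}
\smallskip

Let $Z=T\sm N(E)$. We choose points $y_\alpha\in\cl Z$ and
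$z_\alpha\in Z$, and open sets $G_\alpha$, for $\alpha<\kappa$. With the
notation
\[
Y_\alpha=\{y_\beta:\beta<\alpha\},\qquad
Z_\alpha=\{z_\beta:\beta<\alpha\},\qquad
H_\alpha=\cl{N_1(Z_\alpha)\cup Y_\alpha},
\]
the requirements are:
\begin{enumerate}
\item[(i)] $y_\alpha\notin H_\alpha\cup N(Y_\alpha)\cup
N(\{p_\beta:\beta<\alpha\})$;
\item[(ii)] $G_\alpha=\mu(y_\alpha,N(y_\alpha)\sm H_\alpha)$ and
$z_\alpha\in\mu(y_\alpha,G_\alpha)$.
\end{enumerate}
As far as the construction has been carried out, these imply:
\begin{enumerate}
\item[(1)] the sets $G_\beta$ are pairwise disjoint;
\item[(2)] the points $z_\beta$ form a chain;
\item[(3)] $y_\gamma\in N_1(z_\beta)$ whenever $\gamma<\beta$.
\end{enumerate}
Here (1) follows from (M), since $y_\beta\notin N(y_\gamma)$ and
$y_\gamma\in H_\beta$ for $\gamma<\beta$. Statement (2) holds because
$z_\beta\notin H_\beta$. For (3), we have
$z_\gamma\in\mu(y_\gamma,G_\gamma)\cap\mu(z_\beta,N_1(z_\beta))$ by (2) and
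$z_\beta\notin G_\gamma$ by (1), so (M) applies.

Suppose the choices have been made below $\alpha<\kappa$, and put
\[
Q=\{p_\beta:\beta<\alpha\}\cup Y_\alpha\cup Z_\alpha\cup\tau(Z_\alpha).
\]
By (3), at most one point of $Y_\alpha$ lies outside $N_1(Z_\alpha)$. So
Lemma \ref{cushion}(a) gives
\[
H_\alpha\subset\cl{N_1(Z_\alpha)}\cup Y_\alpha\subset N(Q).
\]
By (1) and Lemma \ref{cushion}(b), $Q$ is a finite union of discrete
subsets of $\cl T$, and $|Q|<\kappa$. Also $Q$ misses $E^d$, since
$Q\subset P\cup\cl Z$ and $\cl Z$ misses the open set $N(E)\supset E^d$.
The pair $(E,Q)$ is not admissible, by minimality of $\kappa$, so there
must be a point $y_\alpha\in\cl Z\sm N(Q)$. It satisfies (i). Since
$y_\alpha\in\cl Z$, we can choose $z_\alpha\in Z$ as in (ii). This
completes the construction.

For each $x\in X$, the set $\{\alpha:z_\alpha\in U(x)\}$ is bounded in
$\kappa$. If $x\notin K$, it is empty, as $Z\subset K$. If $x\in K$,
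$\alpha>\rho(x)$ and $z_\alpha\in U(x)$, then
\[
z_\alpha\in\mu(x,N(p_{\rho(x)}))\cap\mu(y_\alpha,G_\alpha),
\]
while $y_\alpha\notin N(p_{\rho(x)})$ by (i). So $x\in G_\alpha$, and by
(1) this happens for at most one $\alpha$.

Hence no cofinal subsequence of the chain converges or lies in a set
$U(x)$. Apply Lemma \ref{thin} to a cofinal subsequence of length
$\operatorname{cf}\kappa$. The resulting tame set proves the Claim.

\smallskip
We now use the Claim to choose, for every ordinal $\xi$, a tame set
$B_\xi\subset T\sm N(E_0\cup B_{<\xi})$ which lies in no $U(x)$ and
satisfies $B_\xi^d\cap P=\emptyset$. Suppose this has been done below
$\xi$. By Lemma \ref{spread}, $\langle B_\eta:\eta<\xi\rangle$ is locally
finite. Placing $E_0$ in front of it gives a locally finite greedy
sequence of tame sets. By Lemma \ref{tame}(a), $E=E_0\cup B_{<\xi}$ is
tame and $E^d\cap P=\emptyset$. Moreover
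$\cl{T\sm N(E)}\subset K\subset N(P)$. So $(E,P)$ is admissible, and the
Claim provides $B_\xi$.

The sets $B_\xi$ are non-empty, pairwise disjoint subsets of $T$, one for
each ordinal. This is impossible.
\end{proof}

\begin{theorem}\label{kernel}
Every neighborhood assignment on a monotonically normal space has a
discrete kernel whose closure is a topological sum of singletons and
copies of stationary sets. In particular, every monotonically normal space
is dually discrete.
\end{theorem}

\begin{proof}
Apply Proposition \ref{reduction} with $C(T)=E\cup A$ as in Proposition
\ref{general}. The resulting kernel is tame by Lemma \ref{tame}(a).
\end{proof}

\section{The Balogh--Rudin theorem and countable unions}

Engelking and Lutzer \cite{EL} showed that closed copies of stationary sets
are the only obstruction to paracompactness in generalized ordered spaces.
Balogh and Rudin \cite{BR} extended this to monotonically normal spaces;
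their result is the equivalence of (b) and (c) below. Theorem \ref{kernel}
gives another proof of it. The implication from (a) to (b) is due to
Borges and Wehrly \cite{BW}, and we include a proof for completeness.

We use Michael's theorem \cite{M}: a regular space is paracompact if every
open cover $\mathcal U$ has a cushioned refinement. This means a cover
$\{V_i:i\in I\}$, together with sets $U_i\in\mathcal U$, such that
$\cl{\bigcup_{i\in J}V_i}\subset\bigcup_{i\in J}U_i$ for all $J\subset I$.

\begin{theorem}\label{equiv}
For a monotonically normal space $X$, the following are equivalent.
\begin{enumerate}
\item[(a)] $X$ is a $D$-space.
\item[(b)] $X$ is paracompact.
\item[(c)] No closed subspace of $X$ is homeomorphic to a stationary set.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a), and let $\mathcal U$ be an open cover. Choose a neighborhood
assignment $N$ with values in $\mathcal U$, and a closed discrete kernel
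$D$ of $N_1$. Every $S\subset D$ is closed, so
$\cl{N_1(S)}\subset N(S)$ by Lemma \ref{cushion}(a). Thus
$\{N_1(d):d\in D\}$ is a cushioned refinement of $\mathcal U$, and (b)
follows.

Stationary sets are not paracompact, by the pressing-down lemma, so (b)
implies (c).

If (c) holds, then no stationary summand can occur in the closure of the
kernel given by Theorem \ref{kernel}. That closure is therefore a closed
discrete kernel, and (a) holds.
\end{proof}

Monotone normality is hereditary. So a monotonically normal space is
hereditarily $D$ exactly when it contains no copy of a stationary set.
Theorem \ref{equiv} also yields an addition theorem in which the summands
need not be closed.

\begin{corollary}
A monotonically normal space that is the union of countably many
$D$-subspaces is a $D$-space.
\end{corollary}

\begin{proof}
Let $X=\bigcup_{n<\omega}X_n$, where each $X_n$ is $D$. If $X$ is not $D$,
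it has a closed subspace $S$ which we may identify with a stationary set.
For some $n$, the set $S\cap X_n$ is stationary. It is closed in the
monotonically normal $D$-space $X_n$, contrary to Theorem \ref{equiv}.
\end{proof}

\end{document}
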